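\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\def\S{{\cal S}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\J{{\cal J}}
\def\vol{{\rm Vol}}
\def\dv{{\rm div}\,}
\def\tr{{\rm tr}}
\def\II{{\rm II}}
\def\eps{\varepsilon}

\begin{document}
\title{Schwarz Symmetrization of Ball-Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artstein-Avidan and Florentin showed that Steiner symmetrization preserves the class $\S_n$ of \emph{ball-bodies} (intersections of unit balls) when $n=2$, and that it fails to do so when $n\ge3$. We consider all the symmetrizations which replace parallel $k$-dimensional sections by balls of the same volume, and show that the deciding parameter is the codimension $n-k$. For $k=n-1$, which is Schwarz symmetrization, we prove that $\S_3$ is preserved, and that in every dimension the symmetral of a ball-body is an intersection of balls of radius $1+O(n^{-1/3})$. For every $k\le n-2$ we prove that the symmetral of a typical ball-body is not an intersection of congruent balls of any radius. Whether radius exactly $1$ suffices for Schwarz symmetrization in dimensions $n\ge4$ is left open.
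\end{abstract}

\section{Introduction and preliminaries}\label{sec:first}

A ball-body in $\R^n$ is an intersection of Euclidean unit balls. We write $\S_n$ for the class of ball-bodies which are compact and have non-empty interior, so that $R\S_n$ is the corresponding class for balls of radius $R$. Its members are the summands of $B(0,R)$ with non-empty interior, and the smooth ones are the convex bodies whose principal curvatures are all at least $1/R$. We refer to \cite{AFstudy} for the theory of this class.

In \cite[Section 4]{AF}, Artstein-Avidan and Florentin proved that the Steiner symmetral of a body in $\S_2$ lies in $\S_2$. Their planar results have since been applied to illumination bodies \cite{OWY} and to random disc-polygons \cite{BBF}. They also showed that for $n\ge3$ and every $R$ there is a lens in $\S_n$ with a Steiner symmetral outside $R\S_n$.

The planar theorem has more than one possible extension, because a line in the plane is also a hyperplane. Let $E\subset\R^n$ be a subspace of dimension $1\le k\le n-1$, and let $\kappa_k$ be the volume of the $k$-dimensional unit ball. For a convex body $K$ and $x\in P_{E^\perp}K$, define $\rho(x)\ge0$ by $\kappa_k\rho(x)^k=\vol_k(K\cap(x+E))$, and let
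\[
S_EK=\{x+z:\ x\in P_{E^\perp}K,\ z\in E,\ |z|\le\rho(x)\}.
\]
This set has the volume of $K$, and it is convex by the Brunn-Minkowski inequality. The case $k=1$ is Steiner symmetrization, and $k=n-1$ is Schwarz symmetrization (see \cite{BGG}). We measure the loss of curvature by
\[
R(n,k)=\inf\{R>0:\ S_EK\in R\S_n\ \text{ for all }K\in\S_n\}.
\]
The unit ball shows that $R(n,k)\ge1$. The results of \cite{AF} say that $R(2,1)=1$, and that $R(n,1)=\infty$ for $n\ge3$. We shall prove that
\[
R(3,2)=1,\qquad R(n,n-1)\le1+c\,n^{-1/3},\qquad R(n,k)=\infty\ \text{ for }k\le n-2,
\]
where $c$ is an absolute constant. Thus $R(n,k)$ is finite precisely when $k=n-1$. In $\R^3$, the dimension of the explicit counterexample in \cite{AF}, there is a volume preserving symmetrization which does keep the class. We are not aware of an earlier result on Schwarz symmetrals of ball-bodies in dimension $n\ge3$. We expect that $R(n,n-1)=1$ for all $n$, but we do not prove this for $n\ge4$; see Remark \ref{rem:open}.

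We will use the following standard facts (see \cite[Section 1]{AFstudy} and \cite[Section 3.2]{Sch}). A convex body $K$ belongs to $R\S_n$ if and only if each of its boundary points lies on the boundary of an $R$-ball containing $K$. In this case $K\subseteq B(p-RN,R)$ for every $p\in\partial K$ and every outer unit normal $N$ at $p$. The classes $R\S_n$ increase with $R$, and are closed under Hausdorff limits with non-empty interior. Bodies with $C^\infty$ boundary are dense in $\S_n$, by \cite[Appendix]{AF}.

The map $S_E$ is continuous on convex bodies with non-empty interior. Indeed, we may assume that $0\in{\rm int}K$. If $K_j\to K$ then $(1-\eps)K\subseteq K_j\subseteq(1+\eps)K$ for large $j$, and these inclusions pass to the symmetrals.

In Section \ref{sec:sections} we reduce the question for $k=n-1$ to an inequality on a single section. In Section \ref{sec:schwarz} we prove this inequality, with the sharp constant when $n=3$ (Theorem \ref{thm:R3}) and with an asymptotically sharp one in general (Theorem \ref{thm:high}). Section \ref{sec:counter} treats $k\le n-2$, where we show that a single body defeats all radii at once, and that most ball-bodies do so (Theorem \ref{thm:typical}).

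\section{Parallel sections of a ball-body}\label{sec:sections}

Let $m=n-1\ge2$ and $E=\R^m\times\{0\}$. Throughout this section $K\in\S_n$ has $C^\infty$ boundary. Let $(t_-,t_+)$ be the interval on which the section $K_t=\{x\in\R^m:(x,t)\in K\}$ has non-empty interior. On this interval
\[
V(t)=\vol_m(K_t)=\kappa_m\rho(t)^m
\]
is smooth, and we denote derivatives in $t$ by dots. For a fixed $t$ we write
\[
C=K_t,\qquad b=\dot\rho,\qquad \beta=\sqrt{1+b^2},\qquad a=b/\rho,\qquad \omega=m\kappa_m\rho^{m-1}.
\]
Then
\begin{equation}\label{eq:Vrho}
\dot V=\omega b=maV,\qquad \ddot V=\omega\ddot\rho+m(m-1)a^2V,
\end{equation}
and $\vol_{m-1}(\partial C)\ge\omega$ by the isoperimetric inequality.

Let $\nu$ and $\II$ be the outer unit normal and the second fundamental form of $\partial C$ in $\R^m$. Let $v:\partial C\to\R$ be the normal velocity of $\partial K_t$, and put $W=\sqrt{1+v^2}$. Then $\dot V=\int_{\partial C}v$, and the outer unit normal of $K$ at $(x,t)$ is $(\nu,-v)/W$. Since $K$ lies in its supporting unit ball at this point,
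\begin{equation}\label{eq:support}
\iprod{y-x}{\nu}-sv\le-\frac W2\left(|y-x|^2+s^2\right)\qquad\text{for all }y\in K_{t+s}.
\end{equation}

\begin{lem}\label{lem:basic}
We have $\II\ge W\cdot{\rm Id}$ on $\partial C$, and $\rho\beta\le1$.
\end{lem}

\begin{proof}
For $s=0$, inequality \eqref{eq:support} says that $C$ lies in a ball of radius $1/W(x)$ which touches it at $x$. This gives the first claim, and also $W\le1/\rho$. The Gauss curvature $G$ of $\partial C$ is thus at least $W^{m-1}$, so $W\le\rho^{-2/(m+1)}G^{1/(m+1)}$. The affine isoperimetric inequality \cite[Section 10.5]{Sch} states that
\[
\int_{\partial C}G^{1/(m+1)}\le m\kappa_m\rho^{m(m-1)/(m+1)}.
\]
Hence $\int_{\partial C}W\le m\kappa_m\rho^{m-2}=\omega/\rho$. On the other hand, by the triangle inequality in $\R^2$,
\[
\int_{\partial C}W\ge\left(\vol_{m-1}(\partial C)^2+\dot V^2\right)^{1/2}\ge\omega\beta.\qedhere
\]
\end{proof}

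It follows that only the curvature of the meridian of $S_EK$ needs attention.

\begin{lem}\label{lem:profile}
Let $R\ge1$. If $-\ddot\rho\ge\beta^3/R$ on $(t_-,t_+)$, then $S_EK\in R\S_n$.
\end{lem}

\begin{proof}
Fix $t_0\in(t_-,t_+)$, and let $r_0=\rho-R/\beta$ and $s_0=t_0+Rb/\beta$, evaluated at $t_0$. By Lemma \ref{lem:basic}, $r_0\le0$. The function $b/\beta$ takes values in $(-1,1)$ and has derivative $\ddot\rho/\beta^3\le-1/R$. It is therefore at most $(s_0-t)/R$ for $t\ge t_0$, and at least $(s_0-t)/R$ for $t\le t_0$. In particular $|t-s_0|<R$ on $(t_-,t_+)$, and comparing slopes with those of the circle gives
\[
\rho(t)\le r_0+\sqrt{R^2-(t-s_0)^2},
\]
with equality at $t_0$. If $\theta\in S^{m-1}$ and $|x|\le\rho(t)$, then $|x-r_0\theta|\le\rho(t)-r_0$. So the $R$-ball centered at $(r_0\theta,s_0)$ contains $S_EK$, and its boundary passes through $(\rho(t_0)\theta,t_0)$. Supporting $R$-balls at the two poles are obtained as limits.
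\end{proof}

Call a smooth vector field $w:C\to\R^m$ \emph{admissible} if $\iprod{w}{\nu}=v$ on $\partial C$.

\begin{lem}\label{lem:second}
Every admissible $w$ satisfies
\[
\ddot V\le\int_C\left((\dv w)^2-\tr((Dw)^2)\right)-\int_{\partial C}W(1+|w|^2).
\]
\end{lem}

\begin{proof}
The field $(w,1)$ is tangent to $\partial K$ along $\partial C\times\{t\}$. Extend it to a smooth field on a thin slab of $K$, tangent to $\partial K$ and with last coordinate $1$. Its flow gives diffeomorphisms $\Phi_s:C\to K_{t+s}$, with $\Phi_s(x)=x+sw+\frac{s^2}2\zeta+O(s^3)$ for some smooth field $\zeta$. Inserting $y=\Phi_s(x)$ in \eqref{eq:support} we get $\iprod{\zeta}{\nu}\le-W(1+|w|^2)$ on $\partial C$. Expanding $V(t+s)=\int_C\det D\Phi_s$ gives
\[
\ddot V=\int_C\left((\dv w)^2-\tr((Dw)^2)+\dv\zeta\right),
\]
and we conclude by the divergence theorem.
\end{proof}

Write $v_\pm=\max(\pm v,0)$, and for an admissible $w$ let
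\[
\F(w)=\int_{\partial C}v_+|w|^2+\int_C\left(\tr((Dw)^2)-(\dv w)^2+m(m-1)a^2\right).
\]
One admissible field is $w=\nabla\phi$, where $\Delta\phi=ma$ in $C$ and $\partial_\nu\phi=v$ on $\partial C$. This problem has a smooth solution, because $\int_{\partial C}v=maV$. We call $w$ the \emph{Neumann field}. It is the field used by Reilly \cite{Rei} and by Kolesnikov and Milman \cite{KM} to prove local forms of the Brunn-Minkowski inequality. With $\|\cdot\|$ denoting the Hilbert-Schmidt norm, it satisfies
\begin{equation}\label{eq:neumann}
\F(w)=\int_{\partial C}v_+|w|^2+\int_C\|Dw-aI\|^2\ge0.
\end{equation}

\begin{prop}\label{prop:reduction}
Let $R\ge1$. Assume that for every smooth $K\in\S_n$ and every $t$ with $b>0$,
\begin{equation}\label{eq:goal}
\sup\{\F(w):\ w\text{ admissible}\}\ge\omega b^3/R.
\end{equation}
Then $S_EK\in R\S_n$ for every $K\in\S_n$.
\end{prop}

\begin{proof}
By approximation and Lemma \ref{lem:profile}, it suffices to show that $-\ddot\rho\ge\beta^3/R$ for smooth $K$. Reflecting $K$ if necessary, assume $b\ge0$. Note that for $b=0$, inequality \eqref{eq:goal} holds by \eqref{eq:neumann}.

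Let $\varphi(s)=(1+s^2)^{3/2}-s_+^3$. This function is $C^2$ and convex, since for $s\ge0$ we have $\varphi''(s)=3(\sqrt{1+s^2}-s)^2/\sqrt{1+s^2}$. Its tangent at $b$ has intercept
\[
\varphi(b)-b\varphi'(b)=(\beta-b)^2(\beta+2b)\ge0.
\]
Bounding $\varphi$ from below by this tangent, and using $\vol_{m-1}(\partial C)\ge\omega$ and $\int_{\partial C}v=\omega b$, we find
\[
\int_{\partial C}\varphi(v)\ge\omega\varphi(b)=\omega(\beta^3-b^3).
\]
If $w$ is admissible then $|w|\ge|v|$ on $\partial C$, so
\[
W(1+|w|^2)=W^3+W(|w|^2-v^2)\ge\varphi(v)+v_+|w|^2.
\]
Lemma \ref{lem:second} and \eqref{eq:Vrho} now give $-\omega\ddot\rho\ge\omega(\beta^3-b^3)+\F(w)$. By \eqref{eq:goal}, $-\ddot\rho\ge\beta^3-b^3+b^3/R\ge\beta^3/R$.
\end{proof}

\section{Schwarz symmetrization and the class $\S_n$}\label{sec:schwarz}

\subsection{Ball-bodies in $\R^3$}

\begin{thm}\label{thm:R3}
Let $K\in\S_3$ and let $E\subset\R^3$ be a two-dimensional subspace. Then $S_EK\in\S_3$.
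\end{thm}

The sections are now planar, and we parametrize the boundary of a smooth planar convex body $C$ of positive curvature by the angle $\theta$ of its normal. In this subsection primes are derivatives in $\theta$, and unmarked integrals are over $\R/2\pi\mathbb Z$. Let $A(\theta)$ be the radius of curvature of $C$, and let $V$ be its area. Minkowski's inequality for mixed areas \cite[Theorem 7.2.1]{Sch} may be written as
\begin{equation}\label{eq:mink}
\A(\phi):=\int(\phi^2-\phi'^2)\le\frac1{2V}\left(\int\phi A\right)^2\qquad\text{for all }\phi\in H^1.
\end{equation}
(For smooth $\phi$, apply it to $C$ and the body with support function $\phi+\tau h_C$, with $\tau$ large.) Theorem \ref{thm:R3} will follow from a weighted version of \eqref{eq:mink}.

\begin{prop}\label{prop:circle}
Let $v$ be a smooth function on the circle such that $q:=1-v_+A$ is positive and $\mu:=\int vA>0$. Then
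\[
\int\left(qv^2-\frac{v'^2}q\right)\le\frac{\mu^2}{2V}\left(1-\frac\mu{2\pi}\right).
\]
\end{prop}

The factor $1-\mu/2\pi$ is produced by the next lemma. Its proof combines the classical Riccati substitution with a running maximum, as in Riesz's rising sun lemma.

\begin{lem}\label{lem:improve}
Let $f>0$ be Lipschitz and let $0<q<1$ be continuous on the circle. Put
\[
\lambda=\sup_{0\ne\phi\in H^1}\frac{\A(\phi)}{\int(1-q)\phi^2/f^2}.
\]
Then
\[
\int\left(qf^2-\frac{f'^2}q\right)\le\frac\lambda{2\pi}\int q\,\int(1-q).
\]
\end{lem}

\begin{proof}
Taking $\phi=1$ shows that $\lambda>0$. The supremum is attained, and since $|\phi|$ is a maximizer whenever $\phi$ is, there is a maximizer $\phi\ge0$. It is a $C^2$ solution of $\phi''+\phi=\lambda(1-q)\phi/f^2$, so it is strictly positive. The periodic function $\alpha=\arctan(\phi'/\phi)$ satisfies
\begin{equation}\label{eq:alpha}
\alpha'+1=\frac{\phi(\phi''+\phi)}{\phi^2+\phi'^2}=\lambda(1-q)\frac{\cos^2\alpha}{f^2}.
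\end{equation}
Let $\ell=\int q$, and define on the real line
\[
s(\theta)=\int_0^\theta q,\qquad\gamma=\alpha+s,\qquad\bar\gamma(\theta)=\max_{\vartheta\le\theta}\gamma(\vartheta),\qquad\bar\alpha=\bar\gamma-s.
\]
The function $\bar\gamma$ is Lipschitz and non-decreasing, and $\bar\gamma(\theta+2\pi)=\bar\gamma(\theta)+\ell$. Hence $\bar\alpha$ is periodic. Since $s$ increases, $\alpha\le\bar\alpha\le\max\alpha<\pi/2$, so $\zeta=\tan\bar\alpha$ is a periodic Lipschitz function. Using $-f'^2/q\le qf^2\zeta^2-2ff'\zeta$ and integrating by parts,
\[
\int\left(qf^2-\frac{f'^2}q\right)\le\int f^2\left(q(1+\zeta^2)+\zeta'\right)=\int\frac{f^2}{\cos^2\bar\alpha}\,\bar\gamma'.
\]
Where $\bar\gamma>\gamma$ we have $\bar\gamma'=0$. At almost every other point $\bar\alpha=\alpha$ and $\bar\gamma'=\alpha'+q$, so that \eqref{eq:alpha} gives $f^2/\cos^2\bar\alpha=\lambda(1-q)/(\bar\gamma'+1-q)$. In both cases the last integrand equals $\lambda xy/(x+y)$, with $x=1-q$ and $y=\bar\gamma'$. The function $xy/(x+y)$ is concave and $1$-homogeneous for $x>0$, $y\ge0$. As $\int x=2\pi-\ell$ and $\int y=\ell$, Jensen's inequality bounds the integral by $\lambda\ell(2\pi-\ell)/2\pi$.
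\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:circle} when $v>0$]
By \eqref{eq:mink} and the Cauchy-Schwarz inequality,
\[
\A(\phi)\le\frac\mu{2V}\int\frac{\phi^2A}v=\frac\mu{2V}\int\frac{(1-q)\phi^2}{v^2}.
\]
So Lemma \ref{lem:improve} applies to $f=v$ with $\lambda\le\mu/2V$, and $\int(1-q)=\mu$.
\end{proof}

The general case is deduced from the same lemma in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:R3}]
We verify \eqref{eq:goal} with $R=1$. By Lemma \ref{lem:basic}, $|v|A<WA\le1$, so $q=1-v_+A>0$. Let $\xi$ be a smooth function of $\theta$, and let $w$ be an admissible field with $w=v\nu+\xi\nu'$ on $\partial C$. By Green's formula,
\[
\int_C\left((\dv w)^2-\tr((Dw)^2)\right)=2\int_C\det Dw=\int\det(w,w')=\int(v^2+\xi^2-2v'\xi).
\]
Since $2a^2V=2\pi b^2$, it follows that
\[
\F(w)=2\pi b^2-\int\left(q(v^2+\xi^2)-2v'\xi\right).
\]
Let $\xi$ tend uniformly to $v'/q$, and apply Proposition \ref{prop:circle}. Here $\mu=\dot V=\omega b$ and $\mu^2/2V=2\pi b^2$, so
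\[
\sup_w\F(w)\ge2\pi b^2-2\pi b^2\left(1-\frac{\omega b}{2\pi}\right)=\omega b^3.\qedhere
\]
\end{proof}

\begin{rem}
{\rm Every convex body in $\R^3$ can be made to converge to a ball by successive Schwarz symmetrizations, see \cite{BGG2}. By Theorem \ref{thm:R3}, if the process starts in $\S_3$ then it never leaves the class.}
\end{rem}

\subsection{Higher dimensions}

\begin{thm}\label{thm:high}
There is an absolute constant $c$ with the following property. For every $n\ge3$, every $K\in\S_n$ and every subspace $E$ of dimension $n-1$, the symmetral $S_EK$ is an intersection of balls of radius $1+cn^{-1/3}$.
\end{thm}

We will apply the following proposition to a rescaled Neumann field. Below $|C|$ is the volume of $C$, $\E$ denotes the average over $C$, and $c_0,c_1$ are absolute constants.

\begin{prop}\label{prop:high}
Let $m\ge2$, and let $C\subset\R^m$ be a smooth convex body of volume $\kappa_m\rho^m$ with $\rho\le1$. Let $W>0$ be a smooth function on $\partial C$ with $\II\ge W\cdot{\rm Id}$. Let $w$ be a smooth vector field on $C$ with $\dv w=m$, such that $v:=\iprod{w}{\nu}\le W$ on $\partial C$. Then
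\[
\eps:=\frac1{m|C|}\left(\int_{\partial C}v_+|w|^2+\int_C\|Dw-I\|^2\right)\ge\frac{\rho^2}{1+c_0m^{-1/3}}.
\]
\end{prop}

The idea is to compare $w$ with the minimizer of a quadratic energy. The curvature of $\partial C$ gives a pointwise bound on the differential of this minimizer, by a maximum principle argument of Bakry-\'Emery type (compare \cite[Section 3.2]{BGL}). Let
\[
\J=\min_\Psi\ \E\left(|\Psi|^2+\frac1m\|D\Psi-I\|^2\right),
\]
the minimum being over $\Psi\in H^1(C,\R^m)$. The minimizer $\Psi$ is smooth on $C$, and solves $\Delta\Psi=m\Psi$ with $\partial_\nu\Psi=\nu$. Let $\Theta$ be the solution of
\begin{equation}\label{eq:robin}
m\Theta-\Delta\Theta=m\quad\text{in }C,\qquad\partial_\nu\Theta+W\Theta=0\quad\text{on }\partial C.
\end{equation}
By the maximum principle, $0\le\Theta<1$ on $C$.

\begin{lem}\label{lem:gradient}
The operator norm of $I-D\Psi$ is at most $\Theta$ at every point of $C$.
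\end{lem}

\begin{proof}
Fix a unit vector $\xi$, and let $Y=\nabla\iprod{x-\Psi(x)}{\xi}$. Then $mY-\Delta Y=m\xi$ in $C$, and $\iprod Y\nu=0$ on $\partial C$. Differentiating the boundary condition along $Y$, and using that $DY$ is symmetric, we get $\frac12\partial_\nu|Y|^2=-\II(Y,Y)$. Hence, wherever $Y\neq0$,
\[
m|Y|-\Delta|Y|\le m\quad\text{in }C,\qquad\partial_\nu|Y|+W|Y|\le0\quad\text{on }\partial C.
\]
Suppose that $|Y|-\Theta$ has a positive maximum. At the maximum point $Y\neq0$. By \eqref{eq:robin}, $|Y|-\Theta$ has positive Laplacian there if the point is interior, and negative outer normal derivative if it is on the boundary. Both are impossible.
\end{proof}

The next lemma turns this bound into a lower bound for $\J$. The one-variable inequality in its proof is a relative of the Cartwright-Field refinement of the arithmetic-geometric mean inequality \cite{CF}.

\begin{lem}\label{lem:entropy}
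Let $u=(\Theta-\frac12)_+$ and $G=\{u\le\frac14\}$, and assume that $g=|G|/|C|>0$. Put $p=\frac m{2\pi e}|G|^{2/m}$. Then
\[
\J\ge\frac{gp}{1+p}-\E u^2.
\]
\end{lem}

\begin{proof}
We have $p=\gamma_mg^{2/m}\rho^2$, where $\gamma_m=\frac m{2\pi e}\kappa_m^{2/m}$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
1\le1/\gamma_m\le\left(e\sqrt{m/2}\right)^{2/m}.
\end{equation}
So $p\le1$, and $\theta:=1/(1+p)\ge\frac12$.

Let $\psi_1,\dots,\psi_m$ be the eigenvalues of the symmetric part of $D\Psi$. By Lemma \ref{lem:gradient}, $\psi_i\ge1-\Theta>0$, and in particular $\psi_i\ge\frac12-u$. Since $C$ is convex, $\Psi$ is injective. Also $\|D\Psi-I\|^2\ge\sum(1-\psi_i)^2$ and $\det D\Psi\ge\prod\psi_i$. The latter holds because $\det(I+S)\ge1$ for every skew-symmetric $S$.

Let $\E_G$ be the average over $G$. If $X$ is uniform on $G$, then $\Psi(X)$ has differential entropy $\log|G|+\E_G\log\det D\Psi$. Gaussians maximize entropy for a given second moment, so this is at most $\frac m2\log(\frac{2\pi e}m\E_G|\Psi|^2)$. Using $e^x\ge1+x$ and $p\theta^2=\theta(1-\theta)$, we obtain
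\[
\E_G|\Psi|^2\ge p\exp\Big(\frac2m\sum_i\E_G\log\psi_i\Big)\ge\theta(1-\theta)\Big(1+\frac2m\sum_i\E_G\log\frac{\psi_i}\theta\Big).
\]
Therefore $\J\ge\frac gm\sum_i\E_G\Gamma(\psi_i)$, where
\[
\Gamma(\psi)=\theta(1-\theta)\Big(1+2\log\frac\psi\theta\Big)+(1-\psi)^2.
\]
We have $\Gamma(\theta)=1-\theta$ and
\[
\Gamma'(\psi)=\frac{2(\psi-\theta)(\psi-1+\theta)}\psi=\frac{2\left(\theta(1-\theta)-\psi(1-\psi)\right)}\psi.
\]
The first expression shows that $\Gamma\ge1-\theta$ on $[\frac12,\infty)$. The second shows that $\Gamma'(\psi)\le8(\frac12-\psi)^2$ on $[\frac14,\frac12]$. Hence on $G$ we have $\Gamma(\psi_i)\ge1-\theta-\frac83u^3\ge\frac p{1+p}-u^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Put $\tau=m^{-1/3}$, $M=\frac12m^{1/6}$ and $H=Dw-I$, and note that $\tr H=0$. We truncate $w$. Let $\Omega=\{|w|>M\}$, and let $z$ be the Lipschitz field equal to $w$ off $\Omega$ and to $Mw/|w|$ on $\Omega$. Then $Dz=Dw$ almost everywhere off $\Omega$, while on $\Omega$
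\[
Dz=Q\,Dw,\qquad Q=\frac M{|w|}\left(I-\frac{w\otimes w}{|w|^2}\right),\qquad0\le Q\le I.
\]
Let $\eps_1=\E|z|^2+\frac1m\E\|H\|^2$ and $\delta=|\Omega|/|C|$. Since $|z|=M$ on $\Omega$,
\begin{equation}\label{eq:delta}
\delta\le\eps_1/M^2=4\tau\eps_1.
\end{equation}

\emph{Step 1: $\eps_1\le(1+\tau)\eps$.} By the divergence theorem applied to $|z|^2w$,
\begin{align*}
\int_{\partial C}v_+|w|^2\ge\int_{\partial C}v|z|^2&=m\int_C|z|^2+2\int_{C\setminus\Omega}\iprod{Dw\,w}{w}\\
&\ge m\int_C|z|^2-2M\int_C|z|\,\|H\|.
\end{align*}
Moreover $2M|z|\,\|H\|\le\frac\tau2(m|z|^2+\|H\|^2)$, because $M/\sqrt m=\tau/2$. So $\eps\ge(1-\tau/2)\eps_1$, and the claim follows since $\tau\le1$.

\emph{Step 2: an upper bound for $\J$.} Let $\alpha=1+\eps_1$. At a point of $\Omega$, work in an orthonormal eigenbasis $e_i$ of $Q$, with eigenvalues $q_i\in[0,1]$, and let $r_i$ be the rows of $Dw$. By convexity, $|q_ir_i-\alpha e_i|^2\le|r_i-\alpha e_i|^2+\alpha^2$. Thus, almost everywhere in $C$,
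\[
\|Dz-\alpha I\|^2\le\|Dw-\alpha I\|^2+m\alpha^2{\bf 1}_\Omega=\|H\|^2+m\eps_1^2+m\alpha^2{\bf 1}_\Omega.
\]
Testing the definition of $\J$ with $z/\alpha$ gives $\alpha^2\J\le\eps_1+\eps_1^2+\alpha^2\delta$. By \eqref{eq:delta},
\begin{equation}\label{eq:Jupper}
\J\le\frac{\eps_1}{1+\eps_1}+4\tau\eps_1.
\end{equation}

\emph{Step 3: $\Theta$ rarely exceeds $\frac12$ by much.} Multiply \eqref{eq:robin} by $u$ and integrate. As $\Theta u=u^2+u/2$,
\[
\int_C|\nabla u|^2+m\int_Cu^2+\frac12\int_{\partial C}Wu\le\frac m2\int_Cu.
\]
Since $\iprod z\nu\le v_+\le W$, we have $\int_{\partial C}Wu\ge\int_C(u\,\dv z+\iprod z{\nabla u})$. Together with $\frac12|z||\nabla u|\le|\nabla u|^2+\frac1{16}|z|^2$, this gives
\[
m\,\E u^2\le\frac12\E\left(u(m-\dv z)\right)+\frac1{16}\E|z|^2.
\]
Off $\Omega$ we have $\dv z=m$ almost everywhere. On $\Omega$,
\[
\dv z=\frac M{|w|}\left(m-1-\frac{\iprod{Hw}w}{|w|^2}\right)\ge-\|H\|.
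\]
Hence
\[
\frac12u(m-\dv z)\le\frac12u\left(m{\bf 1}_\Omega+\|H\|\right)\le\frac m2u^2+\frac m4{\bf 1}_\Omega+\frac{\|H\|^2}{4m},
\]
and we conclude that
\begin{equation}\label{eq:u}
\E u^2\le\frac\delta2+\frac{\eps_1}{2m}\le3\tau\eps_1.
\end{equation}

\emph{Step 4: conclusion.} By Step 1 it suffices to bound $\eps_1$ from below. If $\eps_1\ge1$ or $96\tau\eps_1\ge1$, then $\eps_1\ge\rho^2/(1+96\tau)$ and we are done. So assume that neither holds. By \eqref{eq:u} and Markov's inequality, $g\ge1-48\tau\eps_1\ge\frac12$, and therefore $1/g\le1+96\tau$. Since $\gamma_mg\rho^2\le p\le\rho^2$, Lemma \ref{lem:entropy} together with \eqref{eq:Jupper} and \eqref{eq:u} gives
\[
\gamma_mg^2\frac{\rho^2}{1+\rho^2}\le\frac{gp}{1+p}\le\frac{\eps_1}{1+\eps_1}+7\tau\eps_1\le(1+14\tau)\frac{\eps_1}{1+\eps_1}.
\]
By \eqref{eq:stirling}, $(1+14\tau)/(\gamma_mg^2)\le1+c_1\tau$. Thus $1+1/\eps_1\le(1+c_1\tau)(1+1/\rho^2)$. As $\rho\le1$, this implies $1/\eps_1\le(1+2c_1\tau)/\rho^2$.
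\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We return to the notation of Section \ref{sec:sections}, with $b>0$ and with $w$ the Neumann field. Let
\[
\tilde C=\sqrt a\,C,\qquad\tilde w(\sqrt a\,x)=w(x)/\sqrt a,\qquad\tilde W(\sqrt a\,x)=W(x)/\sqrt a.
\]
Then $\dv\tilde w=m$, and $\tilde C$ has the volume of a ball of radius $\tilde\rho$, where $\tilde\rho^2=a\rho^2=b\rho$. By Lemma \ref{lem:basic}, all the hypotheses of Proposition \ref{prop:high} hold. By \eqref{eq:neumann}, the quantity $\eps$ in that proposition equals $\F(w)/(ma^2V)$. Therefore
\[
\F(w)\ge\frac{ma^3V\rho^2}{1+c_0m^{-1/3}}=\frac{\omega b^3}{1+c_0m^{-1/3}},
\]
and Proposition \ref{prop:reduction} completes the proof.
\end{proof}

\begin{rem}\label{rem:open}
{\rm We conjecture that Schwarz symmetrization preserves $\S_n$ for every $n$. For $n\ge4$, what remains unproved is the inequality $-\ddot\rho\ge\beta^3$ at heights where $b^2>\frac12$. At all other heights it does hold. Indeed, Lemma \ref{lem:second} applied to the Neumann field gives $-\omega\ddot\rho\ge\int_{\partial C}W^3$. The tangent to $(1+s^2)^{3/2}$ at $b$ has intercept $\beta(1-2b^2)$. When this is non-negative, the argument in the proof of Proposition \ref{prop:reduction} yields $\int_{\partial C}W^3\ge\omega\beta^3$.}
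\end{rem}

\section{Counterexamples when $k\le n-2$}\label{sec:counter}

With the Hausdorff metric, $\S_n$ is an open subset of the complete space of all non-empty compact ball-bodies, and so it is a Baire space.

\begin{thm}\label{thm:typical}
Let $1\le k\le n-2$, and let $E\subset\R^n$ be a $k$-dimensional subspace. The set of $K\in\S_n$ such that $S_EK\in R\S_n$ for some $R>0$ is meagre in $\S_n$. In particular, arbitrarily close to any ball-body there is one whose symmetral is not a summand of any ball.
\end{thm}

Use coordinates $(x,t,y)\in\R\times\R\times\R^{n-k-2}$ on $E^\perp$, and $z=(z_1,z')\in\R\times\R^{k-1}$ on $E$. Write $\xi=(x,y,z)$, and let $B=\{|\xi|^2\le2t-t^2\}$ be the unit ball which touches the hyperplane $\{t=0\}$ at the origin. The theorem rests on a local construction.

\begin{lem}\label{lem:local}
Let $K_0\in\S_n$ be contained in $B$ and coincide with $B$ near the origin, and let $R>0$. Then there are $K\in\S_n$ arbitrarily close to $K_0$ with $S_EK\notin R\S_n$.
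\end{lem}

\begin{proof}
We first describe a model. Choose $L\ge1$ so large that $\sigma=(2^{k-1}L/(k\kappa_k))^{1/k}$ satisfies $\sigma^2>10kR$. Let
\[
P_x=\{z:\ z_1+L\|z'\|_\infty\le L(x-3)\},\qquad Q_{x,t}=\{z:\ x^2+|z|^2\le2t\},
\]
where $\|z'\|_\infty=0$ if $k=1$. For $x>0$ the set $\Pi_x=P_x\cap\{z_1\ge-3L\}$ is a pyramid of height $Lx$ over a cube of side $2x$, so its volume is $\kappa_k(\sigma x)^k$.

Put $t_0=9L^2/2$ and $t_1=t_0+5k$. For $x\in\{1,3\}$ and $z\in\Pi_x$ we have $x^2+|z|^2\le9L^2+9k<2t_1$, so $\Pi_x$ lies in the interior of $Q_{x,t_1}$. On the other hand, $Q_{2,t_0}$ is a compact subset of $\{z_1>-3L\}$. Hence
\begin{equation}\label{eq:model}
\begin{aligned}
\vol_k(P_x\cap Q_{x,t_1})&>\kappa_k(\sigma x)^k\qquad(x=1,3),\\
\vol_k(P_2\cap Q_{2,t_0})&<\kappa_k(2\sigma)^k.
\end{aligned}
\end{equation}

Next we place a small copy of the model at the origin. The condition $z\in P_x$ is a finite system of linear inequalities $\iprod\xi{\nu_i}\le d_i$. For small $\eta>0$ and $0<\delta<1$, let $B_i$ be the unit ball centered at $\xi=-\eta\nu_i$, $t=h_i$, where $h_i=(1-\eta^2|\nu_i|^2-2\eta\delta d_i)^{1/2}$. Explicitly,
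\[
B_i=\left\{2\eta\left(\iprod\xi{\nu_i}-\delta d_i\right)+|\xi|^2+t^2-2th_i\le0\right\}.
\]
Let $K=K_0\cap\bigcap_iB_i$. Each $B_i$ is a translate of $B$ by a vector of length $O(\eta)$. Since $K_0\subseteq B$, the set $K$ contains all points of $K_0$ at distance more than $O(\eta)$ from $\partial K_0$. Thus $K\to K_0$ as $\eta\to0$, uniformly in $\delta$, and we fix $\eta$ as small as desired.

Now let $\delta\to0$. For fixed $(x,t)$, the section of $B$ over $(\delta x,\delta^2t,0)\in E^\perp$ lies within $O(\delta)$ of the origin, so for small $\delta$ it is also the section of $K_0$. After dilation by $1/\delta$ it converges to $Q_{x,t}$. On this section, the inequality defining $B_i$ becomes $\iprod{(x,0,z)}{\nu_i}\le d_i+O(\delta)$. So the volume of the dilated section of $K$ converges to $\vol_k(P_x\cap Q_{x,t})$. By \eqref{eq:model}, for small $\delta$ the points
\[
p_j=(j\delta,\ \delta^2t_1,\ 0,\ j\delta\sigma e_1),\qquad j=1,3,
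\]
belong to $S_EK$, while $p=(2\delta,\ \delta^2t_0,\ 0,\ 2\delta\sigma e_1)$ does not.

By the parallelogram law, an $R$-ball containing $p_1$ and $p_3$ contains the ball of radius $|p_1-p_3|^2/8R$ about their midpoint. This radius is at least $\delta^2\sigma^2/2R>5k\delta^2$, and $5k\delta^2$ is the distance from the midpoint to $p$. So every $R$-ball containing $S_EK$ contains $p$, and $S_EK\notin R\S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
For $R\in\mathbb N$ the set $\{K\in\S_n:S_EK\in R\S_n\}$ is closed, by continuity of $S_E$. It remains to show that its complement is dense. Given $K_1\in\S_n$, let $p$ be its point with the least $t$-coordinate, so that $K_1\subseteq B+p$. Choose $p'\in{\rm int}K_1$ close to $p$, and let $K_0=K_1\cap(B+p')$. This body contains $K_1\cap(K_1+p'-p)$, so it is close to $K_1$, and near $p'$ it coincides with $B+p'$. After a translation, Lemma \ref{lem:local} applies to $K_0$.
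\end{proof}

\begin{rem}
{\rm Taking $K_0=B$ in Lemma \ref{lem:local}, we see that for each $R$ a counterexample is given by the intersection of $\max(2,2k-1)$ unit balls with arbitrarily close centers. For $k=1$ this is a lens, as in \cite[Section 4.3]{AF}.}
\end{rem}

\section*{Appendix}

Here we prove Proposition \ref{prop:circle} without assuming that $v$ is positive.

\begin{proof}[Proof of Proposition \ref{prop:circle}]
Let $\mu_\pm=\int v_\pm A$, so that $\mu=\mu_+-\mu_-$ and $\mu_-<\mu_+<2\pi$. Let
\[
X=\int\left(qv_+^2-\frac{(v_+')^2}q\right),\qquad N=-\A(v_-).
\]
Since $q=1$ where $v\le0$, the integral to be estimated is $X-N$. If $\phi\in H^1$ vanishes on $\{v<0\}$, then \eqref{eq:mink} applied to $\phi-\tau v_-$ reads
\begin{equation}\label{eq:split}
\A(\phi)\le\tau^2N+\frac1{2V}\left(\int\phi A-\tau\mu_-\right)^2\qquad(\tau\in\R).
\end{equation}

Suppose first that $\mu_->0$ and $N\le0$. Take $\phi=v_+$ and $\tau=\mu_+/\mu_->1$. As $q\le1$, we get $X\le\A(v_+)\le\tau^2N\le N$. So $X-N\le0$ and we are done.

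Otherwise, either $v_-\equiv0$ or $N>0$. Put $D=2V$ in the first case and $D=2V+\mu_-^2/N$ in the second. Minimizing \eqref{eq:split} over $\tau$ gives
\begin{equation}\label{eq:D}
\A(\phi)\le\frac1D\left(\int\phi A\right)^2\qquad\text{if $\phi=0$ on }\{v<0\}.
\end{equation}
For small $\eps>0$ we may apply Lemma \ref{lem:improve} to $f_\eps=v_++\eps$ and $q_\eps=1-f_\eps A$. The corresponding constants
\[
\lambda_\eps=\sup_\phi\frac{\A(\phi)}{\int\phi^2A/f_\eps}
\]
are positive and bounded. We claim that $\limsup_{\eps\to0}\lambda_\eps\le\mu_+/D$.

Indeed, suppose that $\lambda_\eps\to\lambda>0$ along a sequence, and take maximizers with $\int\phi_\eps^2=1$. Since $\A(\phi_\eps)>0$, they are bounded in $H^1$. So a subsequence converges uniformly, and weakly in $H^1$, to some $\phi\ne0$. By Fatou's lemma and the weak upper semicontinuity of $\A$,
\[
\lambda\int\frac{\phi^2A}{v_+}\le\A(\phi)\le1,
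\]
with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. In particular $\phi=0$ almost everywhere on $\{v\le0\}$. By \eqref{eq:D} and the Cauchy-Schwarz inequality, $\A(\phi)\le\frac{\mu_+}D\int\phi^2A/v_+$. The last integral is positive and finite, so $\lambda\le\mu_+/D$, as claimed.

Letting $\eps\to0$ in Lemma \ref{lem:improve} we obtain $X\le\frac{\mu_+^2}D\left(1-\frac{\mu_+}{2\pi}\right)$. By the Cauchy-Schwarz inequality, $\mu_+^2=(\mu+\mu_-)^2\le D\left(\frac{\mu^2}{2V}+N\right)$. Since $N\ge0$ and $\mu\le\mu_+$,
\[
X-N\le\left(1-\frac{\mu_+}{2\pi}\right)\left(\frac{\mu^2}{2V}+N\right)-N\le\frac{\mu^2}{2V}\left(1-\frac\mu{2\pi}\right).\qedhere
\]
\end{proof}

\end{document}
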